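\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sca}[2]{\langle #1\,|\,#2\rangle}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

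\title[Normalized Maxwell-Dirac waves for every charge]{Infinitely many normalized solitary waves of the Maxwell-Dirac equations for every charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Maxwell-Dirac equations in $(3+1)$ dimensions have infinitely many $L^2$-normalized solitary waves, for every value of the charge and every half-integer angular momentum. For every charge, we also find a wave of least energy among all those with frequency in the closed spectral gap. Both results hold for the Coulomb-Dirac model as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

A Dirac field $\Psi\colon\R^{1+3}\to\C^4$ of mass $m>0$ and charge $e\neq0$, coupled to the electromagnetic field that it generates, is described in units $\hbar=c=1$ by the Lagrangian
\[
\mathcal L=\bar\Psi\big(i\gamma^\nu(\partial_\nu+ieA_\nu)-m\big)\Psi-\frac1{16\pi}F_{\nu\lambda}F^{\nu\lambda}.
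\]
Here $\bar\Psi=\Psi^\dagger\gamma^0$, $F_{\nu\lambda}=\partial_\nu A_\lambda-\partial_\lambda A_\nu$, and the signature is $(+,-,-,-)$. In terms of the Pauli matrices $\sg=(\sigma_1,\sigma_2,\sigma_3)$,
\[
\gamma^0=\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\gamma^0\gamma^l=\alpha_l=\begin{pmatrix}0&\sigma_l\\ \sigma_l&0\end{pmatrix},\quad l=1,2,3.
\]
The field equations, with the Lorenz condition $\partial_\nu A^\nu=0$, are
\begin{equation}\label{eq:MD}\tag{MD}
(i\gamma^\nu\partial_\nu-e\gamma^\nu A_\nu-m)\Psi=0,\qquad
\partial_\lambda\partial^\lambda A^\nu=4\pi e\,\bar\Psi\gamma^\nu\Psi .
\end{equation}
A \emph{normalized solitary wave} of frequency $\omega$ is a solution of the form
\begin{equation}\label{eq:wave}
\Psi(t,x)=\ee^{i\omega t}\psi(x),\qquad A^\nu=e\,(\bar\psi\gamma^\nu\psi)*\frac1{|x|},\qquad \|\psi\|_{L^2}=1 .
\end{equation}
Mass can be scaled out of this problem but $e^2$ cannot. Prescribing $\|\psi\|_{L^2}^2=a$ instead amounts to replacing $e^2$ by $ae^2$.

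Solitary waves were computed numerically by Lisi \cite{Lisi}. With the frequency prescribed and the norm left free, they were constructed by Esteban, Georgiev and S\'er\'e \cite{EGS} for $\omega\in(0,m)$, and by Abenda \cite{Abenda}, under axial symmetry, for $\omega\in(-m,m)$. Comech and Stuart \cite{CS} obtained small waves from the ground state of the Choquard equation. They observed that excited waves would follow from the nondegeneracy of the excited Choquard states, if that were known.

The normalized problem was solved by Nolasco \cite{Nolasco}, who found one wave, with $\omega\in(0,m)$, for the physical value $e^2\approx1/137$. Her proof needs the coupling to be small: one step uses $9\pi e^2/2<1$. The method has since been applied to other Dirac equations \cite{CZN1,CZN2,CDGW}, again for weak coupling. In that regime the ground state of the Coulomb-Dirac model was recently shown to be unique up to symmetries \cite{CGZ}. Multiplicity results are available for some non-autonomous local nonlinearities \cite{BGHY}. For \eqref{eq:MD} we know of no earlier result giving a normalized wave for large $e^2$, or infinitely many for any value of $e^2$. We prove both.

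\begin{mainthm}
For every $e\neq0$, $m>0$ and $j\in\Z+\frac12$, the system \eqref{eq:MD} has infinitely many normalized solitary waves of angular momentum $j$, with pairwise distinct frequencies in $(0,m)$.
\end{mainthm}

Let $R_t$ be the rotation by the angle $t$ about the $x_3$-axis. We say that $\psi$ has \emph{angular momentum} $j$ if
\[
(\mathcal R_t\psi)(x):=\begin{pmatrix}\ee^{it\sigma_3/2}&0\\0&\ee^{it\sigma_3/2}\end{pmatrix}\psi(R_tx)=\ee^{ijt}\psi(x)\qquad\text{for all }t\in\R .
\]
These functions form a closed subspace $L^2_j$ of $L^2(\R^3,\C^4)$.

Put $D=i\al\cdot\nabla-m\beta$, $\rho_\psi=|\psi|^2$ and $J_\psi=(\psi,\al\psi)$. Then \eqref{eq:wave} solves \eqref{eq:MD} exactly when
\begin{equation}\label{eq:E}\tag{$E_\omega$}
D\psi-e^2\Big(\rho_\psi*\frac1{|x|}\Big)\psi+e^2\al\cdot\Big(J_\psi*\frac1{|x|}\Big)\psi=\omega\psi,\qquad\|\psi\|_{L^2}=1 .
\end{equation}
(The Lorenz condition follows from Lemma \ref{lem:id}(i) below.) The solutions of \eqref{eq:E} are the critical points of the energy functional
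\[
\cI_{MD}(\psi)=\int(\psi,D\psi)-\frac{e^2}2\iint\frac{\rho_\psi(x)\rho_\psi(y)-J_\psi(x)\cdot J_\psi(y)}{|x-y|}\,dx\,dy
\]
on $\Sigma=\{\psi\in H^{1/2}(\R^3,\C^4):\|\psi\|_{L^2}=1\}$. The precise form of our result is as follows.

\begin{thm}\label{thm:main}
Let $e\ne0$, $m>0$ and $j\in\Z+\frac12$. There are solutions $(\psi_k,\omega_k)$, $k\geq1$, of \eqref{eq:E} with $\psi_k\in\Sigma\cap L^2_j$ and
\[
0<\omega_1<\cI_{MD}(\psi_1)<\omega_2<\cI_{MD}(\psi_2)<\dots<m,\qquad \omega_k\to m .
\]
Each $\psi_k$ is smooth, and it and its derivatives decay exponentially.
\end{thm}

The wave found in \cite{Nolasco} lies at the level
\begin{equation}\label{eq:infsup}
E=\inf_{\phi\in X_+(D)\setminus\{0\}}\ \sup_{\psi\in\Sigma\cap(\C\phi\oplus X_-(D))}\cI_{MD}(\psi),
\end{equation}
where $X_\pm(D)$ are the positive and negative spectral subspaces of $D$ in $H^{1/2}$. It is shown there that $E$ is the lowest positive critical value. For large $e^2$ this level does not give a wave of positive frequency (Proposition \ref{prop:large}). A least energy wave nevertheless exists for every charge. Let $\cC$ be the set of all $\psi\in\Sigma$ that solve \eqref{eq:E} for some $\omega\in[-m,m]$.

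\begin{thm}\label{thm:ground}
Let $e\neq0$ and $m>0$.
\begin{itemize}
\item[(i)] The set $\cC$ is bounded in $H^1$. For each $\theta>0$, its elements with $\omega\le m-\theta$ form a set that is compact in $H^1$ up to translations.
\item[(ii)] The functional $\cI_{MD}$ attains its infimum on $\cC$, and on $\cC\cap L^2_j$ for each $j\in\Z+\frac12$.
\end{itemize}
\end{thm}

For the physical value of $e^2$ the minimum over $\cC$ equals $E$ (Remark \ref{rem:small}). Every solution of \eqref{eq:E} has $\omega<m$, by Lemma \ref{lem:free}. We do not treat frequencies below $-m$; Radford \cite{Radford} excludes them under additional decay and nondegeneracy assumptions.

The same proofs cover the Coulomb-Dirac model of the polaron \cite{CZ}, for which \cite{Nolasco} also gives one normalized solution at weak coupling. Let $H=-D$.

\begin{thm}\label{thm:CD}
Theorems \ref{thm:main} and \ref{thm:ground} remain true for the problem
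\[
H\psi-e^2\Big(\rho_\psi*\frac1{|x|}\Big)\psi=\omega\psi,\qquad\|\psi\|_{L^2}=1,
\]
with the energy $\cI_{CD}(\psi)=\int(\psi,H\psi)-\frac{e^2}2\iint\rho_\psi(x)\rho_\psi(y)|x-y|^{-1}dx\,dy$.
\end{thm}

The proof of Theorem \ref{thm:main} rests on the fact that highly excited states are nonrelativistic, however large the charge. In Section \ref{sec:minmax} we truncate the nonlinearity, add a confining term to the mass, and construct critical levels just below the mass by genus theory \cite{Rab}. We then apply the monotonicity trick of Struwe \cite{Struwe} and Jeanjean \cite{Jeanjean}, with the mass as the parameter. (See \cite{JWZ} for another use of this trick for Dirac equations.) This selects a critical point whose lower spinor component is small, and at such a point the truncation is inactive.

The confinement is removed in Sections \ref{sec:loc} and \ref{sec:proofs}. Axial symmetry does not prevent a solution from splitting along the axis, and the subadditivity argument of \cite{Nolasco} does not apply to excited levels. We use a balance of forces instead. Two distant parts of a solution attract each other with a force that decays like a power of their distance, while the pressure between them decays faster than any power. So the distance is bounded. The sign of the force comes from a pointwise inequality already used in \cite{EGS}. The identity that expresses the balance is symmetrized in the manner of interaction Morawetz estimates \cite{CKSTT}.

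\section{Notation and preliminary results}

We write $\|\cdot\|$ and $\sca{\cdot}{\cdot}$ for the norm and scalar product of $L^2$, $\|\cdot\|_p$ for the norm of $L^p$, and $\|\psi\|_{H^{1/2}}=\|(1-\Delta)^{1/4}\psi\|$. We set $\kappa=e^2$, and $\tau=1$ for the Maxwell-Dirac model, $\tau=0$ for the Coulomb-Dirac model. All arguments up to the end of the proof of Theorem \ref{thm:ground} apply to both values of $\tau$, so they also prove Theorem \ref{thm:CD}.

For $\psi=(u,v)$, with $u,v$ taking values in $\C^2$, we have $\rho=|u|^2+|v|^2$ and $J=2\RE(u,\sg v)$. We also put
\begin{gather*}
S=(\psi,\beta\psi)=|u|^2-|v|^2,\qquad V=\rho*|x|^{-1},\qquad\A=J*|x|^{-1},\\
q(x,y)=\rho(x)\rho(y)-\tau J(x)\cdot J(y),\\
P(\psi)=\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad Q(\psi)=\iint\frac{q(x,y)}{|x-y|}\,dx\,dy .
\end{gather*}
A subscript $\psi$ is added when needed. Since $|J|\le2|u||v|\le\rho$,
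\begin{equation}\label{eq:q}
q(x,y)\geq\rho(x)\,(\rho-|J|)(y)\geq0 .
\end{equation}
The Coulomb kernel is positive definite, so $0\le Q\le P$. We have $\rho-|J|\geq(|u|-|v|)^2$ and $|S|\le\sqrt{2\rho}\,\big||u|-|v|\big|$. Hence
\begin{equation}\label{eq:timelike}
\int(\rho-|J|)\geq\frac12\Big(\int|S|\Big)^2\qquad\text{if }\|\psi\|=1 .
\end{equation}

\begin{rem}\label{rem:hardy}
The Sobolev and Hardy-Littlewood-Sobolev inequalities give $\|V\|_6\le CP^{1/2}$ and $P\le C\|\psi\|_{12/5}^4$. Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\int\frac{|f(y)||g(y)|}{|x-y|}\,dy\le2\|f\|\,\|\nabla g\| .
\end{equation}
Thus, for $\psi\in H^1$ with $\|\psi\|=1$, we have $|\A|\le V\le2\|\nabla\psi\|$ and
\begin{equation}\label{eq:local}
V(x)\le\frac1r+2\|\nabla\psi\|\,\|\psi\|_{L^2(B(x,r))}\qquad\text{for all }r>0 .
\end{equation}
By Hardy's inequality again, $V$ and $\A$ are Lipschitz. Being in $L^6$, they vanish at infinity. If $\psi_n$ is bounded in $H^1$ and $\psi_n\to\psi$ in $L^2$, then \eqref{eq:hardy} shows that $V_{\psi_n}\to V_\psi$ and $\A_{\psi_n}\to\A_\psi$ uniformly. In particular $P(\psi_n)\to P(\psi)$ and $Q(\psi_n)\to Q(\psi)$.
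\end{rem}

Let $W(x)=(x_1^2+x_2^2)^{1/2}+|x_3|$. For $s>0$ and $0\le\mu\le\frac14$ define
\[
M=s+\mu W,\qquad H_{s,\mu}=-i\al\cdot\nabla+M\beta,\qquad Y_\mu=\{\psi\in H^1:\mu W\psi\in L^2\}.
\]
We study the problem
\begin{equation}\label{eq:P}
H_{s,\mu}\psi-\kappa(V-\tau\al\cdot\A)\psi=\omega\psi,\qquad\psi\in Y_\mu,\quad\|\psi\|=1,
\end{equation}
whose energy is $\cI_{s,\mu}(\psi)=\sca{\psi}{H_{s,\mu}\psi}-\frac\kappa2Q(\psi)$. Every solution satisfies
\begin{equation}\label{eq:omega}
\omega=\cI_{s,\mu}(\psi)-\tfrac\kappa2Q(\psi).
\end{equation}

The unitary map $(u,v)\mapsto(-v,u)$ anticommutes with $\al$ and $\beta$ and commutes with $\mathcal R_t$. It preserves $\rho$ and reverses $J$. It therefore turns \eqref{eq:E} and $\cI_{MD}$ into \eqref{eq:P} and $\cI_{m,0}$, with $s=m$, $\mu=0$, $\tau=1$. No regularity is lost in asking that $\psi\in H^1$: for $\psi\in H^{1/2}$ the potentials are bounded by Kato's inequality, so weak solutions lie in $H^1$. When $\mu=0$, the dilation $\psi\mapsto\lambda^{3/2}\psi(\lambda\,\cdot)$ preserves \eqref{eq:P} and $L^2_j$, and multiplies $s$, $\omega$ and the energy by $\lambda$.

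For $\psi\in C_c^\infty$ the anticommutation relations give
\begin{gather*}
\|H_{s,\mu}\psi\|^2=\|\nabla\psi\|^2+\|M\psi\|^2+\sca{\psi}{i\beta\al\cdot\nabla M\,\psi},\\
\RE\sca{H_{s,\mu}\psi}{\beta\psi}=\int M\rho .
\end{gather*}
If $\psi$ and $H_{s,\mu}\psi$ are in $L^2$, then $\psi\in H^1_{loc}$, and cutting off and mollifying approximates $\psi$ in the graph norm. So $H_{s,\mu}$ is self-adjoint on $Y_\mu$, with core $C_c^\infty$. It commutes with $\mathcal R_t$, and for $\mu>0$ its resolvent is compact. Since $|\nabla M|\le\sqrt2\mu\le\frac12$, the two identities yield
\begin{equation}\label{eq:graph}
\begin{gathered}
\|H_{1,\mu}\psi\|^2\geq\|\nabla\psi\|^2+\tfrac12\|(1+\mu W)\psi\|^2,\\
|H_{1,\mu}|\geq1,\qquad|H_{1,\mu}|\geq\tfrac12(1-\Delta)^{1/2}.
\end{gathered}
\end{equation}
The last inequality follows from the first because the square root is operator monotone.

The next lemma is proved in the Appendix.

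\begin{lem}\label{lem:id}
Let $(\psi,\omega)$ solve \eqref{eq:P}.
\begin{itemize}
\item[(i)] $\dive J=0$. Moreover every integrable divergence-free field on $\R^3$ has integral zero.
\item[(ii)] Put
\begin{align*}
G&=M\rho-(\omega+\kappa V)S\\
&=(M-\omega-\kappa V)|u|^2+(M+\omega+\kappa V)|v|^2 .
\end{align*}
For every bounded Lipschitz function $w\colon\R^3\to\R$,
\[
\Big|\int wG\Big|\le\int|\nabla w|\,|u||v| .
\]
\item[(iii)] For every smooth real function $\chi=\chi(x_3)$ with $\chi$ and $\chi'$ bounded,
\begin{multline*}
\RE\int\chi'\,(\psi,-i\alpha_3\partial_3\psi)=\mu\int\chi\sgn(x_3)\,S\\
+\frac\kappa2\iint\frac{(\chi(x_3)-\chi(y_3))(x_3-y_3)}{|x-y|^3}\,q(x,y)\,dx\,dy .
\end{multline*}
If $\mu=0$, the same holds in the directions $x_1$ and $x_2$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:free}
Let $(\psi,\omega)$ solve \eqref{eq:P} with $\mu=0$. Then $\psi\in H^k$ for all $k$, and
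\begin{equation}\label{eq:virial}
\omega<\cI_{s,0}(\psi)=s\int S\le s .
\end{equation}
If $|\omega|<s$, then $\psi$ and its derivatives decay exponentially.
\end{lem}

\begin{proof}
Suppose $\psi\in H^k$ with $k\geq1$. The derivatives of $\rho$ and $J$ up to order $k$ are sums of products of an $L^2$ function and an $H^1$ function. By \eqref{eq:hardy}, $V,\A\in W^{k,\infty}$, and the equation gives $\psi\in H^{k+1}$.

Take $\chi(t)=R\tanh(t/R)$ in Lemma \ref{lem:id}(iii), let $R\to\infty$ and add over the three directions. Dominated convergence gives $\sca{\psi}{-i\al\cdot\nabla\psi}=\frac\kappa2Q$, which is the equality in \eqref{eq:virial}. By Lemma \ref{lem:id}(i), $\iint q=1$. Hence $Q>0$, and \eqref{eq:omega} gives the strict inequality.

Now let $\gamma=(s-|\omega|)/2>0$. Outside a large ball $G\geq\gamma\rho$. Apply Lemma \ref{lem:id}(ii) with $w=\exp(\gamma\min\{|x|,t\})$, for which $|\nabla w||u||v|\le\frac\gamma2w\rho$. This bounds $\int w\rho$ uniformly in $t$, so $\int\ee^{\gamma|x|}\rho<\infty$. Interpolating with the $H^k$ bounds on unit balls gives the pointwise decay.
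\end{proof}

For a compact set $Z=-Z$ not containing $0$, the genus $\gen Z$ is the least $N$ for which there is an odd continuous map $Z\to\R^N\setminus\{0\}$. Odd continuous maps do not decrease the genus, and the unit sphere of a real $N$-dimensional space has genus $N$; see \cite[Chapter 7]{Rab}. The following lemma bounds the genus of a set that is invariant under translations.

\begin{lem}\label{lem:genus}
Given $b,p>0$, there are an integer $N$ and an odd continuous map $\Phi$ from the unit sphere of $L^2$ to $\R^N$ that does not vanish on
\[
\mathcal K=\{\psi\in\Sigma:\|\psi\|_{H^{1/2}}\le b,\ P(\psi)\geq p\}.
\]
\end{lem}

\begin{proof}
Regard $L^2$ as a real Hilbert space. Translating an orthonormal basis of $L^2((0,1)^3,\C^4)$ by $\Z^3$ gives an orthonormal basis of $L^2$. Let $\psi^l$, $l\geq1$, be the coordinates of $\psi$ in this basis.

We claim that $\sup_l|\psi^l|\geq t$ on $\mathcal K$ for some $t>0$. This is a form of Lions' vanishing lemma \cite{Lions}. Otherwise there are $\psi_n\in\mathcal K$ with $\sup_l|\psi_n^l|\to0$. For any $z_n\in\Z^3$, the translates $\psi_n(\cdot+z_n)$ tend to zero weakly, hence in $L^2_{loc}$. So $\sup_x\int_{B(x,R)}\rho_{\psi_n}\to0$ for each $R$. Splitting the Coulomb kernel at distances $r<1$ and $1/r$, and using Young's inequality for the first part, we get
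\[
P(\psi_n)\le Cr\|\psi_n\|_3^4+\frac1r\sup_x\int_{B(x,1/r)}\rho_{\psi_n}+r .
\]
Since $H^{1/2}\subset L^3$, it follows that $P(\psi_n)\to0$, a contradiction.

Choose $N\geq4/t^2$, put $g(y)=\sgn(y)\max\{|y|-t/2,0\}$, and define
\[
\Phi(\psi)=\sum_{l\geq1}g(\psi^l)\,(1,l,\dots,l^{N-1}).
\]
Near $\psi_0$ only the finitely many indices with $|\psi_0^l|>t/4$ contribute, so $\Phi$ is continuous. It is odd. At most $N$ terms are nonzero, and on $\mathcal K$ at least one is. Any $N$ of the vectors $(1,l,\dots,l^{N-1})$ are linearly independent, so $\Phi\ne0$ on $\mathcal K$.
\end{proof}

\section{Min-max problem}\label{sec:minmax}

In this section we solve the confined problem, with bounds that do not depend on $\mu$.

\begin{prop}\label{prop:confined}
There are $K>0$ and $\eps_0\in(0,\frac18]$, depending only on $\kappa$, with the following property. For each $j\in\Z+\frac12$ and $\eps\in(0,\eps_0]$ there are $\theta,\mu_0>0$ such that, for every $\mu\in(0,\mu_0]$, problem \eqref{eq:P} has a solution $\psi\in L^2_j$, for some $s\in[\frac34,1]$, satisfying
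\begin{gather*}
s-\eps\le\cI_{s,\mu}(\psi)\le s-\theta,\qquad\tfrac12\le\omega\le s-\theta,\\
\|\nabla\psi\|\le K,\qquad\kappa\|V\|_\infty\le K\sqrt\eps\le\tfrac14 .
\end{gather*}
\end{prop}

Fix $j$ and $\eps\in(0,\frac18]$. Let $\zeta\colon[0,\infty)\to[0,1]$ be smooth, with $\zeta=1$ on $[0,1]$, $\zeta=0$ on $[2,\infty)$ and $-2\le\zeta'\le0$. For $\mu\in(0,\frac14]$ and $s\in[\frac34,1]$ consider
\[
\cF_s(\psi)=\sca{\psi}{H_{s,\mu}\psi}-\frac\kappa2\,\zeta(P(\psi))\,Q(\psi).
\]
Its derivative is $d\cF_s(\psi)[h]=2\RE\sca{H_{s,\mu}\psi-\cV_\psi\psi}{h}$, where
\[
\cV_\psi=\kappa\big(\zeta(P)+\zeta'(P)Q\big)V-\kappa\tau\,\zeta(P)\,\al\cdot\A .
\]
Note that $\cV_\psi=0$ if $P\geq2$, and that $|\cV_\psi|\le5\kappa V$ always. By Remark \ref{rem:hardy},
\begin{equation}\label{eq:trunc}
0\le\zeta(P)Q\le2,\qquad|\sca{\psi}{\cV_\psi\psi}|\le10\kappa,\qquad\|\cV_\psi\|_6\le C\kappa .
\end{equation}

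Let $X_n^\pm$ be the span of the eigenfunctions of $H_{1,\mu}$ in $L^2_j$ with eigenvalue in $\pm[1,n]$. Put $X_n=X_n^-\oplus X_n^+$ and $d_n=\dim_\R X_n^-$. Let $\Pi_n$ and $\Pi_n^-$ be the orthogonal projectors onto $X_n$ and $X_n^-$. The functional $\cF_s$ is smooth and even on the finite-dimensional sphere $\Sigma_n=\Sigma\cap X_n$.

Apply Lemma \ref{lem:genus} with $b^2=2+2\kappa$ and $p=2\eps/\kappa$, and set $k=N+1$. This integer depends only on $\kappa$ and $\eps$. Define
\[
c_n(s)=\inf\big\{\max_Z\cF_s:\ Z=-Z\subset\Sigma_n\text{ compact},\ \gen Z\geq d_n+k\big\}.
\]

\begin{lem}\label{lem:levels}
There are $\theta>0$ and $\mu_0\in(0,\eps]$ such that, for each $\mu\in(0,\mu_0]$ and all sufficiently large $n$,
\[
s-\eps\le c_n(s)\le s-\theta\qquad\text{for all }s\in[\tfrac34,1].
\]
\end{lem}

\begin{proof}
On $\Sigma_n$ we have
\begin{equation}\label{eq:ds}
\cF_{s+h}(\psi)=\cF_s(\psi)+h\,(1-2\|v\|^2),
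\end{equation}
so $c_n$ is $1$-Lipschitz. It therefore suffices to prove the lower bound at $s=1$ and the upper bound at $s=\frac34$.

\emph{Lower bound.} Let $Z=-Z\subset\Sigma_n$ be compact, with $\max_Z\cF_1<1-\eps$. If $\psi\in Z\cap X_n^+$, then \eqref{eq:graph} and \eqref{eq:trunc} give
\[
\tfrac12\|\psi\|_{H^{1/2}}^2\le\sca{\psi}{H_{1,\mu}\psi}\le1+\kappa,\qquad\tfrac\kappa2P(\psi)\geq\sca{\psi}{H_{1,\mu}\psi}-1+\eps\geq\eps .
\]
So $\psi\in\mathcal K$. Hence the odd map $\psi\mapsto(\Pi_n^-\psi,\Phi(\psi))$ does not vanish on $Z$, and $\gen Z\le d_n+N<d_n+k$.

\emph{Upper bound.} Fix a real $k$-dimensional space $F\subset L^2_j$ of functions $(u,0)$ with $u\in C_c^\infty(B(0,1),\C^2)$. Let $F_R=\{f(\cdot/R):f\in F\}$, with $R$ large, and let $\mu\le R^{-3}$. In this proof $C$ depends only on $F$.

Put $T=H_{3/4,\mu}-\frac34$. For $f=(u,0)\in F_R$ we have $Tf=(\mu Wu,-i\sg\cdot\nabla u)$, with $\mu W\le2R^{-2}$ on the support of $u$. By scaling,
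\begin{equation}\label{eq:test}
\|Tf\|\le\frac CR\|f\|,\qquad|\sca{f}{Tf}|\le\frac C{R^2}\|f\|^2,\qquad\|f\|_{12/5}\le\frac C{R^{1/4}}\|f\| .
\end{equation}
As $n\to\infty$, $\Pi_nf\to f$ in the graph norm of $H_{1,\mu}$. So for $n$ large, depending on $R$ and $\mu$, the function $g=\Pi_nf$ satisfies
\[
\|g-f\|_{H^1}+\|T(g-f)\|\le R^{-2}\|f\|\qquad\text{for all }f\in F_R .
\]
Thus \eqref{eq:test} also holds for $g$, with a larger $C$.

Since $T\le H_{1,\mu}$, \eqref{eq:graph} gives $\sca{\eta}{T\eta}\le-\frac12\|\eta\|_{H^{1/2}}^2$ for $\eta\in X_n^-$. Comparing with \eqref{eq:test}, we see that $\Pi_nF_R\cap X_n^-=\{0\}$ for large $R$. The unit sphere of $\Pi_nF_R\oplus X_n^-$ therefore has genus $d_n+k$. Let $\psi=g+\eta$ belong to this sphere. Using $\|g\|\le1+\|\eta\|$, we get for large $R$
\[
\sca{\psi}{T\psi}\le\frac C{R^2}\|g\|^2+\frac CR\|g\|\|\eta\|-\frac12\|\eta\|^2_{H^{1/2}}\le\frac C{R^2}-\frac14\|\eta\|_{H^{1/2}}^2 .
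\]

If $\|\eta\|^2_{H^{1/2}}\geq1/R$, then $\cF_{3/4}(\psi)-\frac34\le CR^{-2}-\frac1{4R}$, because $Q\geq0$.

Otherwise $\|\psi\|_{12/5}\le CR^{-1/4}$, so that $P(\psi)\le1$ and $\zeta(P(\psi))=1$. Also $\|\psi-f\|\le CR^{-1/2}$, which gives $\int_{B(0,R)}\rho\geq1-C/R$ and $\int|J|\le2\|v\|\le CR^{-1/2}$. By \eqref{eq:q},
\[
Q(\psi)\geq\frac1{2R}\iint_{B(0,R)^2}q\geq\frac1{2R}\bigg[\Big(\int_{B(0,R)}\rho\Big)^2-\Big(\int|J|\Big)^2\bigg]\geq\frac1{4R}.
\]
In this case $\cF_{3/4}(\psi)-\frac34\le CR^{-2}-\frac\kappa{8R}$.

It remains to fix $R$ large and take $\theta=\min\{1,\kappa\}/(16R)$ and $\mu_0=\min\{R^{-3},\eps\}$.
\end{proof}

By Lemma \ref{lem:levels}, the average slope of $c_n$ is close to $1$. In view of \eqref{eq:ds}, this produces a critical point with small $v$.

\begin{lem}\label{lem:mono}
For $\mu$ and $n$ as in Lemma \ref{lem:levels}, there are $s\in[\frac34,1]$ and a critical point $\psi=(u,v)$ of $\cF_s$ on $\Sigma_n$ with $\cF_s(\psi)=c_n(s)$ and $\|v\|^2\le4\eps$.
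\end{lem}

\begin{proof}
Suppose not, and let $O=\{\psi\in\Sigma_n:\|v\|^2>4\eps\}$. Fix $s\in[\frac34,1)$ and write $c=c_n(s)$. Let $\varphi$ be the time-one map of the negative gradient flow of $\cF_s$ on $\Sigma_n$. It is an odd homeomorphism. There is $\delta>0$ such that
\[
\cF_s(\psi)\le c+\delta,\quad\varphi(\psi)\notin O\quad\Longrightarrow\quad\cF_s(\varphi(\psi))\le c-\delta .
\]
Indeed, otherwise compactness gives a point with $\cF_s(\psi)\le c\le\cF_s(\varphi(\psi))$ and $\varphi(\psi)\notin O$. This would be a critical point at level $c$ outside $O$.

Let $0<h\le\min\{\delta,1-s\}$ and $0<t\le\delta$. Take $Z$, admissible in the definition of $c_n$, with $\max_Z\cF_s\le c+t$. The set $\varphi(Z)$ is also admissible. By \eqref{eq:ds},
\[
\cF_{s+h}\le c+t+(1-8\eps)h\ \text{ on }\varphi(Z)\cap O,\qquad\cF_{s+h}\le c\ \text{ on }\varphi(Z)\setminus O .
\]
Letting $t\to0$ gives $c_n(s+h)\le c_n(s)+(1-8\eps)h$. So the continuous function $c_n$ has upper right derivative at most $1-8\eps$ at every point of $[\frac34,1)$. Hence $c_n(1)\le c_n(\frac34)+\frac14-2\eps<1-\eps$, which contradicts Lemma \ref{lem:levels}.
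\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:confined}]
Here $C$ depends only on $\kappa$. Fix $\mu\in(0,\mu_0]$, and let $s_n$ and $\psi_n$ be given by Lemma \ref{lem:mono}. Since $X_n$ is invariant under $H_{1,\mu}$,
\begin{equation}\label{eq:galerkin}
H_{1,\mu}\psi_n=\Pi_n\big((1-s_n)\beta+\cV_{\psi_n}+\omega_n\big)\psi_n
\end{equation}
for some $\omega_n\in\R$. Taking the scalar product with $\psi_n$ and using \eqref{eq:trunc} and Lemma \ref{lem:levels}, we get $|\omega_n|\le C$. Moreover
\[
\|\cV_{\psi_n}\psi_n\|\le C\|\psi_n\|_3\le C\|\nabla\psi_n\|^{1/2}.
\]
So \eqref{eq:graph} gives $\|\nabla\psi_n\|+\|(1+\mu W)\psi_n\|\le C$.

Along a subsequence, $s_n\to s$, $\omega_n\to\omega$, and $\psi_n\to\psi$ strongly in $L^2$ and weakly in $Y_\mu$. By Remark \ref{rem:hardy}, $\cV_{\psi_n}\to\cV_\psi$ uniformly. Since $\mathcal R_t\psi_n$ differs from $\psi_n$ by a constant phase, $\cV_{\psi_n}$ commutes with $\mathcal R_t$, and so $\cV_{\psi_n}\psi_n\in L^2_j$. On $L^2_j$ we have $\Pi_n\to I$ strongly. Both sides of \eqref{eq:galerkin} therefore converge in $L^2$, and the limit $\psi=(u,v)\in\Sigma\cap L^2_j$ satisfies
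\begin{gather*}
H_{s,\mu}\psi-\cV_\psi\psi=\omega\psi,\qquad s-\eps\le\cF_s(\psi)\le s-\theta,\\
\|v\|\le2\sqrt\eps,\qquad|\omega|+\|\nabla\psi\|+\|M\psi\|\le C .
\end{gather*}

We now show that the truncation is inactive. By \eqref{eq:hardy}, $\|V\|_\infty\le C$ and $\|\A\|_\infty\le4\|v\|\|\nabla u\|\le C\sqrt\eps$. The lower component of the equation then gives, pointwise,
\[
|\sg\cdot\nabla u|\le(M+C)|v|+C\sqrt\eps\,|u| .
\]
As $M\geq\frac34$ and $|\nabla M|\le\sqrt2\mu\le\sqrt2\eps$, it follows that
\[
\|\nabla(u/M)\|=\|\sg\cdot\nabla(u/M)\|\le C\sqrt\eps .
\]
Write $|u|^2=|Mu|\,|u/M|$ and use \eqref{eq:hardy} once more:
\[
P(\psi)\le\|V\|_\infty\le2\|Mu\|\,\|\nabla(u/M)\|+2\|v\|\,\|\nabla v\|\le C\sqrt\eps .
\]
This fixes $K$. Choose $\eps_0\le\frac18$ so small that $C\sqrt{\eps_0}<1$ and $K\sqrt{\eps_0}\le\frac14$. Then $P(\psi)<1$, so $\psi$ solves \eqref{eq:P} and $\cF_s(\psi)=\cI_{s,\mu}(\psi)$. Finally, \eqref{eq:omega} gives $s-\theta\geq\omega\geq s-\eps-\frac\kappa2\|V\|_\infty\geq\frac12$.
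\end{proof}

\section{Localization of solutions}\label{sec:loc}

The following estimate is the source of compactness in both theorems.

\begin{prop}\label{prop:loc}
Given $\theta,K>0$, there are $\gamma,C>0$, depending only on $\kappa$, $\theta$ and $K$, with the following property. Let $s\in[\frac34,1]$ and $\mu\in[0,\frac14]$, and let $(\psi,\omega)$ solve \eqref{eq:P} with
\[
\|\nabla\psi\|\le K,\qquad-s\le\omega\le s-\theta .
\]
If $\mu>0$, assume also that $\psi\in L^2_j$ for some $j$, that $\omega\geq\frac12$, and that $\kappa V\le\frac14$. Then
\begin{equation}\label{eq:tight}
\int\ee^{\gamma\sqrt{|x-x_0|}}\,\rho(x)\,dx\le C
\end{equation}
for some $x_0\in\R^3$. If $\psi\in L^2_j$, one can take $x_0$ on the $x_3$-axis. If $\mu>0$, one can take $x_0=0$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $\kappa$, $\theta$ and $K$.

\emph{Step 1: the set where the potential is large.} Consider the compact set
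\[
\cB=\{x:\kappa V(x)\geq\theta/2\}.
\]
Outside $\cB$ we have
\begin{equation}\label{eq:outside}
M-\omega-\kappa V\geq\theta/2,\qquad M+\omega+\kappa V\geq\kappa V>0 .
\end{equation}
Lemma \ref{lem:id}(ii) with $w=1$ gives $\int G=0$, so $\cB$ is not empty. By \eqref{eq:local} with $r=4\kappa/\theta$,
\begin{equation}\label{eq:bump}
\int_{B(x,r)}\rho\geq m_0:=\Big(\frac\theta{8\kappa K}\Big)^2\qquad\text{for all }x\in\cB .
\end{equation}
Hence at most $N=\lfloor1/m_0\rfloor$ points of $\cB$ can be at mutual distances $\geq2r$. So $\cB$ is covered by $N$ balls of radius $2r$.

\emph{Step 2: decay away from $\cB$.} We use weights of Agmon type \cite{Agmon}. The square root in the exponent lets us include the endpoint $\omega=-s$; compare \cite{Radford}.

Let $d(x)=\dist(x,\cB)$. By \eqref{eq:bump}, $V\geq m_0/(d+r)$. Together with \eqref{eq:outside}, this gives $c_1>0$ such that
\[
G\geq c_1\Big(|u|^2+\frac{|v|^2}{1+d}\Big)\qquad\text{outside }\cB .
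\]
On $\cB$ we have $G\geq-2\kappa K\rho$. The weight $w=\exp(2c_1\min\{\sqrt{1+d},t\})$ is at most $\ee^{2c_1}$ on $\cB$, and
\[
|\nabla w||u||v|\le\frac{c_1}2\,w\Big(|u|^2+\frac{|v|^2}{1+d}\Big).
\]
Lemma \ref{lem:id}(ii) therefore gives $\int w\rho/(1+d)\le C$, uniformly in $t$. Hence
\begin{equation}\label{eq:agmon}
\int\ee^{c_1\sqrt d}\,\rho\le C .
\end{equation}

From $\int G=0$ we also get $\frac34\le\int M\rho\le(1+2\kappa K)\int|S|$. By \eqref{eq:timelike} and \eqref{eq:agmon}, there are then constants $c_2>0$ and $r'\geq r$ such that
\begin{equation}\label{eq:Omega}
\int_\Omega(\rho-|J|)\geq2c_2,\qquad\text{where }\Omega=\{d\le r'\}.
\end{equation}

\emph{Step 3: the diameter of $\cB$.} Let $L$ be the largest of the widths of $\cB$ in the three coordinate directions. We show that $L\le C$. We may assume that
\[
L\geq8Nr,\qquad\ell:=\frac L{4(N+1)}\geq r'+2 .
\]
The projection of $\cB$ on each axis is covered by $N$ intervals of length $4r$. If $\mu>0$, then $\cB$ is invariant under the rotations $R_t$. Its projections on the $x_1$- and $x_2$-axes are then intervals, of length at most $4Nr$, so $L$ is the width in the direction $x_3$. If $\mu=0$, we may assume the same after relabelling the axes.

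Let $x^+,x^-\in\cB$ have the largest and the smallest third coordinate. Removing the $N$ covering intervals from $[x_3^-,x_3^+]$ leaves at most $N+1$ intervals, of total length at least $L/2$. So there is an interval $(z-\ell,z+\ell)\subset[x_3^-,x_3^+]$ that misses the projection of $\cB$. On the slab $\Lambda=\{|x_3-z|\le1\}$ we have $d\geq\ell-1$. By \eqref{eq:agmon},
\[
\|\psi\|_{L^2(\Lambda)}\le C\ee^{-c\sqrt L}.
\]

Choose a smooth $\chi$ such that $0\le\chi'\le1$, $\chi'$ is supported in $[z-1,z+1]$, $\int\chi'=1$ and $\chi(0)=0$. Then $\chi\sgn(x_3)=|\chi|$. If $\mu>0$, Lemma \ref{lem:id}(ii) with $w=|\chi|$ gives
\[
\omega\int|\chi|S\geq\int|\chi|(M-\kappa V)\rho-\frac12\int_\Lambda\rho\geq-\frac12\int_\Lambda\rho .
\]
So the term containing $\mu$ in Lemma \ref{lem:id}(iii) is at least $-\int_\Lambda\rho$. The left side of that identity is at most $K\|\psi\|_{L^2(\Lambda)}$. Therefore
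\begin{equation}\label{eq:force}
\iint\frac{(\chi(x_3)-\chi(y_3))(x_3-y_3)}{|x-y|^3}\,q(x,y)\,dx\,dy\le C\ee^{-c\sqrt L}.
\end{equation}

The integrand in \eqref{eq:force} is nonnegative, by \eqref{eq:q} and because $\chi$ is nondecreasing. The set $\Omega$ misses $\Lambda$, so it is the union of $\Omega_\pm=\Omega\cap\{\pm(x_3-z)>1\}$. Since $B(x^\pm,r)\subset\Omega_\pm$, both $\Omega_+$ and $\Omega_-$ have $\int\rho\geq m_0$. By \eqref{eq:Omega}, at least one of them has $\int(\rho-|J|)\geq c_2$. Using \eqref{eq:q} and the symmetry of $q$, we obtain
\[
\iint_{\Omega_+\times\Omega_-}q\geq m_0c_2 .
\]
On $\Omega_+\times\Omega_-$ we have $\chi(x_3)-\chi(y_3)=1$, $x_3-y_3\geq2$ and $|x-y|\le3L$. So \eqref{eq:force} implies $L^{-3}\le C\ee^{-c\sqrt L}$, and hence $L\le C$.

Now \eqref{eq:agmon} gives \eqref{eq:tight} for every $x_0$ in the convex hull of $\cB$. If $\psi\in L^2_j$, this hull meets the $x_3$-axis.

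\emph{Step 4: the centre when $\mu>0$.} Lemma \ref{lem:id}(iii) with $\chi=1$ gives $\int\sgn(x_3)S=0$. From $\int G=0$ we get $\omega\int S\geq\int(M-\kappa V)\rho\geq\frac12$, and so $\int S\geq\frac12$. Since $\rho\geq S$, each of the half-spaces $\{\pm x_3>0\}$ has $\int\rho\geq\frac14$. The point $x_0$ lies on the axis, so one of these half-spaces is at distance $|x_0|$ from it. By \eqref{eq:tight}, $|x_0|\le C$. We can thus replace $x_0$ by $0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ground}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $j$ and $\eps\in(0,\eps_0]$. Take $\mu_n\to0^+$, and let $(\psi_n,\omega_n,s_n)$ be given by Proposition \ref{prop:confined}. The constants $K$ and $\theta$ do not depend on $n$. So $\psi_n$ is bounded in $H^1$, and Proposition \ref{prop:loc} gives
\[
\sup_n\int\ee^{\gamma\sqrt{|x|}}\rho_{\psi_n}<\infty .
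\]
Along a subsequence, $s_n\to s$, $\omega_n\to\omega$, and $\psi_n\to\psi$ strongly in $L^2$ and weakly in $H^1$. Also $\mu_nW\psi_n\to0$ in $L^2$. By Remark \ref{rem:hardy} we can pass to the limit in the equation and in the energy. Thus $\psi\in\Sigma\cap L^2_j$ solves \eqref{eq:P} with $\mu=0$. By \eqref{eq:omega} and \eqref{eq:virial},
\[
s-\eps-K\sqrt\eps\le\omega<\cI_{s,0}(\psi)\le s-\theta .
\]
Dilating by $\lambda=m/s$, we obtain a normalized solution in $L^2_j$ for the mass $m$ and the same $\kappa$. Its frequency $\omega'$ and energy $E'$ satisfy
\[
m\big(1-\tfrac43(\eps+K\sqrt\eps)\big)\le\omega'<E'<m .
\]
Since $K$ is independent of $\eps$, the left side tends to $m$ as $\eps\to0$. We can therefore choose $\eps_k\to0$ inductively so that each frequency is positive and exceeds the preceding energy. Smoothness and decay follow from Lemma \ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
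We may take $m=1$ and work with \eqref{eq:P} for $s=1$, $\mu=0$.

(i) By \eqref{eq:omega} and \eqref{eq:virial}, $Q\le4/\kappa$ on $\cC$. The equation also gives
\begin{equation}\label{eq:grad}
\|\nabla\psi\|\le\|H_{1,0}\psi\|\le1+2\kappa\|V\|_\infty\qquad\text{on }\cC .
\end{equation}
Suppose that $\psi_n\in\cC$ and $\lambda_n=\|\nabla\psi_n\|\to\infty$. For large $n$, \eqref{eq:grad} provides points $x_n$ with $V_{\psi_n}(x_n)\geq\lambda_n/(4\kappa)$. The functions $\phi_n(x)=\lambda_n^{-3/2}\psi_n(x_n+x/\lambda_n)$ satisfy
\[
\|\phi_n\|=\|\nabla\phi_n\|=1,\qquad V_{\phi_n}(0)\geq\frac1{4\kappa},\qquad Q(\phi_n)=\frac{Q(\psi_n)}{\lambda_n}\to0 .
\]
Along a subsequence, $\phi_n\to\phi$ weakly in $H^1$, in $L^2_{loc}$ and almost everywhere. By \eqref{eq:local} with $r=8\kappa$, $\phi\neq0$. By \eqref{eq:q} and Fatou's lemma, $Q(\phi)=0$, so $q_\phi=0$ almost everywhere. On the other hand $\dive J_{\phi_n}=0$, and this passes to the limit. Hence $\int J_\phi=0$ and $\iint q_\phi=\|\phi\|^4>0$, a contradiction. So $\cC$ is bounded in $H^1$.

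Now let $\psi_n\in\cC$ have frequencies $\omega_n\le1-\theta$. By Proposition \ref{prop:loc}, after translations, a subsequence converges in $L^2$, and we may assume that $\omega_n$ converges. By Remark \ref{rem:hardy} and the equation, $H_{1,0}\psi_n$ converges in $L^2$. So $\psi_n$ converges in $H^1$ to an element of $\cC$ with frequency at most $1-\theta$. If $\psi_n\in L^2_j$, the translations can be taken along the $x_3$-axis, and the limit is in $L^2_j$.

(ii) By Theorem \ref{thm:main} and \eqref{eq:virial}, each of the infima lies in $[-1,1)$. Since $\omega$ is less than the energy, a minimizing sequence eventually has $\omega_n\le1-\theta$ for some $\theta>0$. The preceding paragraph gives a minimizer.
\end{proof}

We end by comparing these solutions with the level $E$ in \eqref{eq:infsup}. Let $m=1$ and $\tau=1$.

\begin{rem}\label{rem:small}
Let $\kappa\le\frac18$ and $\psi\in\cC$. From \eqref{eq:grad} and $V\le2\|\nabla\psi\|$ we get $\kappa V\le\frac12$. If $\omega\le0$, both coefficients in $G$ are positive, which contradicts $\int G=0$. So all elements of $\cC$ have positive frequency and positive energy. For the physical value of $e^2$, \cite[Theorem 1.2]{Nolasco} says that $E$ is the lowest positive critical value and is attained with $\omega\in(0,1)$. Hence $\min_{\cC}\cI_{MD}=E$ for that value.
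\end{rem}

\begin{prop}\label{prop:large}
If $e^2$ is large enough, then $E\le0$. In particular, $E$ is then not the energy of any solution of \eqref{eq:E} with $\omega\geq0$.
\end{prop}

\begin{proof}
We work with $H=H_{1,0}$ and its spectral subspaces $X_\pm(H)$. Fix $\phi\in\Sigma\cap X_+(H)$ such that $|\hat\phi|$ is even, where $\hat\phi$ is the Fourier transform. It suffices to show that the energy is negative on $\Sigma\cap(\C\phi\oplus X_-(H))$ for large $\kappa$.

If not, there are $\kappa_n\to\infty$ and $\psi_n=a_n\phi+\eta_n$ in this set with
\[
\|\eta_n\|^2_{H^{1/2}}+\tfrac{\kappa_n}2Q(\psi_n)\le|a_n|^2\|\phi\|_{H^{1/2}}^2 .
\]
Then $\psi_n$ is bounded in $H^{1/2}$, and $|a_n|$ is bounded away from zero. A weak limit $\psi=a\phi+\eta$ has $a\neq0$ and $\int(\psi,H\psi)\geq0$. By Fatou's lemma, $q_\psi=0$ almost everywhere. Integrating gives $|\int J_\psi|=\|\psi\|^2$, so $(\al\cdot\nu)\psi=\psi$ for some constant unit vector $\nu$.

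The matrix $\al\cdot\nu$ anticommutes with $\beta$, and with $\al\cdot p$ for $p\perp\nu$. With $\lambda(p)=\sqrt{1+|p|^2}$, it follows that
\[
(\hat\psi,(\al\cdot p+\beta)\hat\psi)=\nu\cdot p\,|\hat\psi|^2,\qquad|a\hat\phi|^2=\frac12\Big(1+\frac{\nu\cdot p}{\lambda}\Big)|\hat\psi|^2 .
\]
Symmetrizing in $p$, we obtain
\[
\int(\psi,H\psi)=2|a|^2\int\frac{\lambda\,\nu\cdot p}{\lambda+\nu\cdot p}\,|\hat\phi|^2\,dp=-2|a|^2\int\frac{\lambda\,(\nu\cdot p)^2}{\lambda^2-(\nu\cdot p)^2}\,|\hat\phi|^2\,dp<0,
\]
a contradiction. The last assertion follows from \eqref{eq:virial}.
\end{proof}

\section*{Appendix: proof of Lemma \ref{lem:id}}

Write \eqref{eq:P} as $-i\al\cdot\nabla\psi+U\psi=0$, where
\[
U=M\beta-\omega-\kappa V+\kappa\tau\,\al\cdot\A
\]
is Hermitian and Lipschitz.

(i) We have $\dive J=2\RE(\psi,\al\cdot\nabla\psi)=-2\RE(\psi,iU\psi)=0$. Now let $J$ be any integrable divergence-free field, and let $\varphi\in C_c^\infty$ equal $1$ near $0$. Then $\int J\cdot\nabla(x_l\varphi(x/R))=0$. The gradients are uniformly bounded and converge pointwise to the $l$-th coordinate vector as $R\to\infty$. So $\int J_l=0$.

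(ii) The matrices $i\beta\alpha_l$ are Hermitian. Hence $\RE(\beta\psi,\al\cdot\A\psi)=0$ and $\RE(\beta\psi,U\psi)=G$. Also
\[
\RE(\beta\psi,-i\al\cdot\nabla\psi)=-\tfrac12\dive(\psi,i\beta\al\psi).
\]
Therefore $G=\frac12\dive(\psi,i\beta\al\psi)$. For a unit vector $\nu$, the matrix $i\beta\al\cdot\nu$ is off-diagonal with unitary blocks, so $|(\psi,i\beta\al\psi)|\le2|u||v|$. This vector field lies in $W^{1,1}$. Multiplying by $w$ and integrating by parts gives the claim.

(iii) The operator $X=\chi\partial_3+\frac12\chi'$ is antisymmetric, and
\[
[-i\al\cdot\nabla,X]=-i\alpha_3\big(\chi'\partial_3+\tfrac12\chi''\big),\qquad[U,X]=-\chi\,\partial_3U .
\]
The term with $\chi''$ has purely imaginary expectation. So for $\phi\in C_c^\infty$,
\[
2\RE\sca{(-i\al\cdot\nabla+U)\phi}{X\phi}=\RE\int\chi'(\phi,-i\alpha_3\partial_3\phi)-\int\chi\,(\phi,\partial_3U\,\phi).
\]
Both sides are continuous on $Y_\mu$, so we may take $\phi=\psi$. The left side then vanishes. Since $\partial_3W=\sgn(x_3)$,
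\[
\int\chi\,(\psi,\partial_3U\,\psi)=\mu\int\chi\sgn(x_3)S+\kappa\iint\chi(x_3)\frac{x_3-y_3}{|x-y|^3}\,q(x,y)\,dx\,dy .
\]
The double integral converges absolutely by Hardy's inequality. Symmetrizing it in $x$ and $y$ gives the stated identity. For $\mu=0$ the same computation applies in the other two directions. \hfill$\Box$

\end{document}
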